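\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newtheorem*{thm}{Theorem}

\begin{document}
\title{Balanced nilpotent groups and unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give an elementary proof of Hillman's theorem that $\mathbb{Z}^3$ is the
only homologically balanced nilpotent group $G$ with
$\beta_1(G;\mathbb{Q})\geq3$.
It follows that a nilpotent group of Hirsch length greater than 3 can have a
balanced presentation only if its abelianization has rank 2.
The proof rests on unique factorization of polynomials,
and uses neither spectral sequences nor the dimension theory of local rings.
It also shows that $\mathbb{Z}^3$ is the only polycyclic group which
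maps onto $\mathbb{Z}^3$ and has a balanced presentation.
\end{abstract}

\keywords{balanced, Betti number, nilpotent, polycyclic, unique factorization}

\subjclass{20F18, 20J05}

\maketitle

If a group $G$ has a {\it balanced\/} presentation,
that is, a finite presentation with as many relations as generators,
then $\beta_2(G;k)\leq\beta_1(G;k)$ for every field $k$.
For nilpotent groups this is a severe restriction.
Inequalities of Golod-Shafarevich type force $\beta_1(G;\mathbb{Q})\leq3$
\cite{FHT,Lu83}, and Freedman, Hain and Teichner conjectured that the value 3
is attained only by groups which are virtually $\mathbb{Z}^3$.
This was proved by Hillman, as the main result of \cite{Hi22}.

Hillman estimates $\beta_2(G;k)$ by the Lyndon-Hochschild-Serre
spectral sequence, and controls its terms by a lemma of Charalambous, Evans
and Miller on modules of finite length over Cohen-Macaulay local rings
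\cite[Lemma 1]{CEM}.
That lemma is a form of the generalized principal ideal theorem.
The simplest earlier proof known to us is his recent one \cite[\S1]{Hi26}.
It starts from an arbitrary epimorphism to $\mathbb{Z}^3$,
which makes the Golod-Shafarevich bound unnecessary,
and it localizes at the augmentation ideal instead of completing.
We adopt both of these ideas.
However, that proof still depends on the spectral sequence and on \cite{CEM}.

We shall dispense with both, by working directly with the chains of the
covering space with group $\mathbb{Z}^3$.
Once redundant cells have been cancelled, the inequality $\beta_2\leq\beta_1$
says that the module of 2-cycles has rank at most 1.
By unique factorization all 2-cycles are then multiples of a single one,
and a few lines of calculation show that every 1-cycle bounds.

The calculation is Lemma \ref{key} of \S1,
and is preceded by two standard lemmas.
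In \S2 we apply it to prove Theorem \ref{main},
and deduce Hillman's theorem and its consequences for rational Betti numbers
and for presentations.
Groups with torsion need no separate treatment.
In \S3 we observe that for a group with a balanced presentation
the argument is shorter still, and extends to polycyclic groups.
(We do not revisit the later sections of \cite{Hi22},
which concern groups with $\beta_1(G;\mathbb{Q})=2$.)

\section{preliminaries}

We write $G'$ for the commutator subgroup of a group $G$ and $\gamma_iG$ for
the terms of its lower central series, and we set $[g,u]=gug^{-1}u^{-1}$ and
$\beta_i(G;k)=\dim_kH_i(G;k)$.
A finitely generated group $G$ is {\it homologically balanced\/} if
$\beta_2(G;k)\leq\beta_1(G;k)$ for every field $k$.
(Only the characteristic of $k$ matters.)
This holds if $G$ has a balanced presentation,
for the associated 2-complex has Euler characteristic 1,
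and can be made into a $K(G,1)$ by adding cells of dimension at least 3.

Finitely generated nilpotent groups are polycyclic.
Polycyclic groups are finitely presentable, their subgroups are finitely
generated, and their Hirsch length $h$ is additive in extensions.
See \cite[Chapters 2 and 5]{Rob}.

\begin{lemma}
\label{small}
If $G$ is a finitely generated nilpotent group and
$\beta_1(G;\mathbb{Q})\leq1$ then $h(G)=\beta_1(G;\mathbb{Q})$.
\end{lemma}

\begin{proof}
Taking commutators gives epimorphisms from $\wedge^2(G/G')$ to
$\gamma_2G/\gamma_3G$, and from $(G/G')\otimes(\gamma_iG/\gamma_{i+1}G)$ to
$\gamma_{i+1}G/\gamma_{i+2}G$.
Since $\wedge^2(G/G')$ is finite, so is $\gamma_iG/\gamma_{i+1}G$ for
each $i\geq2$. Hence $G'$ is finite.
\end{proof}

The next lemma is the usual passage to a minimal complex,
by Gaussian elimination.
M\u{a}cinic and Papadima make a similar reduction in their study of
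nilpotent groups of positive deficiency \cite[\S3]{MP}.

\begin{lemma}
\label{cancel}
Let $R$ be a commutative local ring with residue field $k$, and let
$C=(\dots\to{C_1}\to{C_0})$ be a complex of free $R$-modules in which
$C_0$, $C_1$ and $C_2$ have finite rank.
Let $b_i=\dim_kH_i(k\otimes_RC)$.
Then $H_1(C)$ is the middle homology of a complex
$R^{b_2}\to{R^{b_1}}\to{R^{b_0}}$.
\end{lemma}

\begin{proof}
Suppose that $k\otimes\partial_j\not=0$ for some $j\in\{1,2,3\}$.
Then $C_j$ has a basis element $e$ such that some coordinate of $\partial_je$
is a unit, and so $\partial_je$ belongs to a basis of $C_{j-1}$.
The subcomplex spanned by $e$ and $\partial_je$ has the form
$R\xrightarrow{1}R$, and the quotient of $C$ by it is again free.
Passing to this quotient therefore changes neither $H_*(C)$ nor
$H_*(k\otimes_RC)$, and it lowers the rank of $C_0\oplus{C_1}\oplus{C_2}$.
After finitely many such steps $k\otimes\partial_j=0$ for $j\leq3$,
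and then $C_i$ has rank $b_i$ for $i\leq2$.
\end{proof}

The whole proof turns on the following lemma.

\begin{lemma}
\label{key}
Let $k$ be a field or $\mathbb{Z}$, and let $R$ be obtained from $k[x,y,z]$
by inverting some set of nonzero elements.
Let $H$ be the middle homology of a complex of $R$-modules
\[
R^r\xrightarrow{\partial_2}R^n\xrightarrow{\partial_1}R
\]
with $r\leq{n}$.
If $H$ is annihilated by monic polynomials
$X\in{k[x]}$, $Y\in{k[y]}$ and $Z\in{k[z]}$ then $H=0$.
\end{lemma}

\begin{proof}
The ring $R$ is a unique factorization domain, by Gauss's theorem.
Multiplication by a monic polynomial is injective over any ring of
coefficients, and localization preserves injectivity.
Hence $Y$ acts injectively on $R/(X)$, and $Z$ acts injectively on $R/(X,Y)$.

We claim that $\mathrm{Ker}(\partial_2)=Rv$ for some $v\in{R^r}$.
Over the field of fractions of $R$ the complex is exact in the middle,
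since $XH=0$.
Thus $\partial_2$ has rank at least $n-1$, and its kernel has rank at most
$r-n+1\leq1$.
If the kernel is 0 let $v=0$.
Otherwise let $v$ be a nonzero element of the kernel,
divided by the greatest common divisor of its coordinates.
Then $\partial_2v=0$, and each element of the kernel is $(f/g)v$ for some
coprime $f,g\in{R}$.
Here $g$ divides every coordinate of $v$, and so is a unit.
This proves the claim.

Now let $m\in\mathrm{Ker}(\partial_1)$, and choose $a,b,c\in{R^r}$ with
\[
Xm=\partial_2a,\qquad{Ym=\partial_2b},\qquad{Zm=\partial_2c}.
\]
Then there are $\lambda,\mu,\nu\in{R}$ (all taken to be 0 if $v=0$) such that
\[
Yc-Zb=\lambda{v},\qquad{Za-Xc=\mu{v}},\qquad{Xb-Ya=\nu{v}},
\]
since $\partial_2$ annihilates each left hand side.
Multiplying these equations by $X$, $Y$ and $Z$, respectively, and adding
gives $X\lambda+Y\mu+Z\nu=0$.
Since $Z$ acts injectively on $R/(X,Y)$, we may write $\nu=Xt-Ys$
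with $s,t\in{R}$.
The third equation becomes
\[
X(b-tv)=Y(a-sv).
\]
Since $Y$ acts injectively on $R/(X)$, we have $a-sv=Xw$ for some $w\in{R^r}$.
Then $X\partial_2w=\partial_2a=Xm$, and so $m=\partial_2w$.
\end{proof}

The algebra behind this lemma is classical.
The claim is the fact that a second syzygy of rank 1 over a factorial domain
is free, and it gives $\mathrm{Cok}(\partial_2)$ a free resolution of length
at most 2.
The last paragraph writes out the Koszul complex argument which shows that no
nonzero element of such a module is annihilated by a regular sequence of
length 3.
(Compare \cite{AB57} and the acyclicity lemma of \cite{PS73}.)
Our contribution is the observation that these two facts,
applied to the chain complex itself, are all that the theorem requires.

\section{the case $\beta_1\geq3$}

For $k$ a prime field the next statement can be extracted from the arguments
of \cite[\S1]{Hi26}.

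\begin{theorem}
\label{main}
Let $G$ be a finitely generated nilpotent group with a normal subgroup $K$
such that $G/K\cong\mathbb{Z}^3$, and let $k$ be a field.
If $H_1(K;k)\not=0$ then $\beta_2(G;k)>\beta_1(G;k)$.
\end{theorem}

\begin{proof}
Let $I$ be the augmentation ideal of
$\Lambda=k[G/K]=k[x^{\pm1},y^{\pm1},z^{\pm1}]$, and let $R$ be the
localization of $\Lambda$ at $I$.
Thus $R$ is the ring of rational functions in $x,y,z$ which are defined at
$(1,1,1)$, and is a local ring with residue field $k$.

Conjugation makes $A=H_1(K;k)=k\otimes(K/K')$ into a $\Lambda$-module.
If $g\in{G}$ and $u\in{K}$ then $g-1$ sends the class of $u$ to that
of $[g,u]$.
Hence $I^\ell{A}=0$, where $\ell$ is the nilpotency class of $G$.
In particular, each element of $\Lambda\setminus{I}$ acts on $A$ as a nonzero
scalar plus a nilpotent endomorphism.
It therefore acts invertibly, and so $R\otimes_\Lambda{A}\cong{A}$.

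Let $W$ be a $K(G,1)$-complex with finite 2-skeleton, let $W_K$ be the
covering space with fundamental group $K$, and let
$C=R\otimes_\Lambda{C_*(W_K;k)}$ be its localized cellular chain complex.
Then $k\otimes_RC\cong{C_*(W;k)}$, while
$H_1(C)\cong{R}\otimes_\Lambda{A}\cong{A}$, since localization is exact.
By Lemma \ref{cancel}, $A$ is the middle homology of a complex
\[
R^{\beta_2(G;k)}\to{R^{\beta_1(G;k)}}\to{R}.
\]
It is annihilated by $(x-1)^\ell$, $(y-1)^\ell$ and $(z-1)^\ell$.
Thus if $\beta_2(G;k)\leq\beta_1(G;k)$ then $A=0$, by Lemma \ref{key}.
\end{proof}

\begin{cor}
\label{betti}
Let $G$ be a finitely generated nilpotent group with
$\beta_1(G;\mathbb{Q})\geq3$.
\begin{enumerate}
\item If $G\not\cong\mathbb{Z}^3$ then
$\beta_2(G;\mathbb{F}_p)>\beta_1(G;\mathbb{F}_p)$ for some prime $p$.
\item If $h(G)>3$ then $\beta_2(G;k)>\beta_1(G;k)$ for every field $k$.
\end{enumerate}
\end{cor}

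\begin{proof}
Let $K$ be the kernel of an epimorphism from $G$ to $\mathbb{Z}^3$.
It is finitely generated and nilpotent.
In case (1) $K\not=1$, so $K/K'$ is a nontrivial finitely generated abelian
group, and $H_1(K;\mathbb{F}_p)\not=0$ for some $p$.
In case (2) $h(K)>0$, so $K$ maps onto $\mathbb{Z}$, by Lemma \ref{small},
and $H_1(K;k)\not=0$ for every $k$.
Now apply Theorem \ref{main}.
\end{proof}

When $G/G'\cong\mathbb{Z}^3$ we have $\beta_1(G;k)=3$ for all $k$,
and so part (1) contains Hillman's theorem in its original form.

\begin{thm}
\cite[Theorem 7]{Hi22}
A finitely generated, non-abelian nilpotent group $G$ with abelianization
$\mathbb{Z}^3$ has $\beta_2(G;k)>3$ for some prime field $k$.
\qed
\end{thm}

Part (2) with $k=\mathbb{Q}$ is the rational form of that theorem,
and gives the conjecture of Freedman, Hain and Teichner.
We also obtain the consequences for presentations drawn in \cite{Hi22}.

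\begin{cor}
\label{balanced}
Let $G$ be a nilpotent group which has a balanced presentation or,
more generally, is homologically balanced.
Then either $G\cong\mathbb{Z}^3$ or $\beta_1(G;\mathbb{Q})\leq2$.
If $h(G)>3$ then $\beta_1(G;\mathbb{Q})=2$.
\end{cor}

\begin{proof}
The first assertion is part (1) of Corollary \ref{betti}.
If $h(G)>3$ then $G\not\cong\mathbb{Z}^3$, and $\beta_1(G;\mathbb{Q})\geq2$,
by Lemma \ref{small}.
\end{proof}

The integral Heisenberg group $\Gamma$ is an extension of $\mathbb{Z}^2$
by $\mathbb{Z}$ with $\beta_1(\Gamma;k)=\beta_2(\Gamma;k)=2$.
Thus $\mathbb{Z}^3$ cannot be replaced by $\mathbb{Z}^2$ in
Theorem \ref{main}.
The inequality is sharp, since $\Gamma\times\mathbb{Z}$ has $\beta_1=3$
and $\beta_2=4$.

\section{polycyclic groups}

We localized only in order to cancel redundant cells,
and nilpotency ensured that nothing was lost by doing so.
A balanced presentation supplies a complex of the right size at the outset,
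and then Lemma \ref{key} alone suffices.

\begin{theorem}
\label{perfect}
Let $G$ be a group with a balanced presentation, and let $K$ be a normal
subgroup such that $G/K\cong\mathbb{Z}^3$.
If the abelian group $K/K'$ is finitely generated then $K=K'$.
\end{theorem}

\begin{proof}
Let $R=\mathbb{Z}[G/K]=\mathbb{Z}[x^{\pm1},y^{\pm1},z^{\pm1}]$.
The 2-complex of the presentation has a covering space with fundamental
group $K$.
Its cellular chain complex has the form $R^n\to{R^n}\to{R}$,
with middle homology $K/K'$.
By the Cayley-Hamilton Theorem, each of the endomorphisms $x$, $y$ and $z$ of
this finitely generated abelian group satisfies a monic polynomial with
integer coefficients.
Hence $K/K'=0$, by Lemma \ref{key}.
\end{proof}

\begin{cor}
\label{poly}
If $G$ is a polycyclic group with a balanced presentation and
$\beta_1(G;\mathbb{Q})\geq3$ then $G\cong\mathbb{Z}^3$.
\end{cor}

\begin{proof}
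The kernel of an epimorphism from $G$ to $\mathbb{Z}^3$ is finitely generated
and solvable.
It is perfect, by Theorem \ref{perfect}, and so is trivial.
\end{proof}

Theorem \ref{perfect} strengthens the Addendum in \cite[\S1]{Hi26},
where $K$ is assumed to be finitely generated and the conclusion is that
$K=G'$.
In \cite[\S2]{Hi26} it is left open whether a solvable group with a balanced
presentation and $\beta_1=2$ or 3 can have Hirsch length greater than 5.
Corollary \ref{poly} excludes polycyclic examples with $\beta_1=3$.

Homological balance is not enough for Corollary \ref{poly}.
Let $J=\mathbb{Z}/3\mathbb{Z}\rtimes\mathbb{Z}$, where a generator of
$\mathbb{Z}$ acts by inversion.
The Wang sequence gives $H_1(J;\mathbb{Z})\cong\mathbb{Z}$ and
$H_2(J;\mathbb{Z})=0$.
Hence the polycyclic group $J\times\mathbb{Z}^2$ has $\beta_1=\beta_2=3$ over
every field, by the K\"unneth Theorem,
although it is not isomorphic to $\mathbb{Z}^3$.

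\end{document}
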